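\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Pseudomodes of the DWE: a short proof]{Pseudomodes of the damped wave equation with unbounded damping: a short proof}
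\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Arifoski--Siegl estimate for pseudomodes of the damped wave equation with unbounded damping. It needs neither the structure formulas for the WKB expansion nor Gaussian bounds on the pseudomode. We also show that two conditions used in the original proof, but absent from its list of hypotheses, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the wave equation
\begin{equation*}
\partial_t^2 v+2a(x)\,\partial_t v=(\partial_x^2-q(x))\,v, \qquad t>0,\quad x\in\R,
\end{equation*}
in which the damping $a\geq 0$ tends to infinity with $x$ and the potential $q \geq 0$ may grow as well. The pair $(v,\partial_t v)^t$ evolves under the contraction semigroup generated by
\begin{equation}\label{G.def}
G=\begin{pmatrix} 0 & 1\\ \partial_x^2-q & -2a\end{pmatrix}
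\end{equation}
in the energy space $\cH$, the completion of $C_0^\infty(\R)^2$ with respect to
\begin{equation*}
\|(\phi_1,\phi_2)^t\|_{\cH}^2=\|\phi_1'\|^2+\|q^{\frac12}\phi_1\|^2+\|\phi_2\|^2,
\end{equation*}
see \cite{FST}. We use only the action \eqref{G.def} of $G$ on compactly supported $C^2$ functions.

Arifoski and Siegl \cite{AS} showed that $G$ is far from normal. In large parts of the left half-plane they constructed pseudomodes, that is, vectors $\Psi_\la$ for which $\|(G-\la)\Psi_\la\|_\cH/\|\Psi_\la\|_\cH$ is small. Our aim is a simpler proof of their main result \cite[Thm.~3.1]{AS}, for the same pseudomodes and with no loss in the rate; see Theorem~\ref{Thm:main}. Its model consequence is the following.

\begin{theorem}[{\cite[Thm.~1.1]{AS}}]\label{Thm:intro}
Let $a(x)=x^{2m}$ with $m\in\N$, let $q=0$, and fix $N\in\N$ and $\eta>0$. Then there are non-zero $\Psi_\la\in C_0^\infty(\R)^2$ with
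\begin{equation*}
\|(G-\la)\Psi_\la\|_\cH=\BigO(|\Re\la|^{-N})\,\|\Psi_\la\|_\cH
\end{equation*}
as $\Re\la\to-\infty$ in the region $|\Im\la|\geq|\Re\la|^{-\frac1{2m}+\eta}$.
\end{theorem}

As in \cite{AS}, we pass to the scalar operator
\begin{equation*}
T(\la)=-\partial_x^2+q+2\la a+\la^2 .
\end{equation*}
If $\Psi=(f,\la f)^t$ with $0 \neq f\in C_0^2(\R)$, then $(G-\la)\Psi=(0,-T(\la)f)^t$, and so
\begin{equation}\label{G.T}
\frac{\|(G-\la)\Psi\|_\cH}{\|\Psi\|_\cH}\leq\frac{\|T(\la)f\|}{|\la|\,\|f\|}.
\end{equation}

WKB pseudomodes for complex potentials go back to Davies \cite{Davies}, who treated semi-classical operators and, by scaling, polynomial potentials at high energy; see also \cite{DSZ}. To reach general unbounded potentials, Krej\v ci\v r\'ik and Siegl \cite{KS} developed a non-semi-classical method. It was adapted to $T(\la)$ in \cite{AS} and to Dirac and biharmonic operators in \cite{KN,N}. Later work on $G$ deals with the resolvent near the imaginary axis and with the decay of the semigroup \cite{Arnal,AGRS}, and we know of no proof of \cite[Thm.~3.1]{AS} other than the original one. That proof rests on ten lemmas. Two of them are multi-index formulas for the WKB terms and the remainder, established in the appendix of \cite{KS}. The others estimate these formulas, enclose the pseudomode between two Gaussians, and bound its norm and the cut-off errors separately.

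We replace this by two observations. First, once derivatives are measured on the scale on which $a$ varies, $T(\la)$ has semi-classical form, with a coefficient close to $1$ whose derivatives are $\BigO(|\Re\la|/|\la|)$. Every WKB correction is a fixed polynomial that vanishes with these derivatives. This fact alone gives the required rate, so the form of the polynomial is irrelevant. Second, the region where the cut-off varies consists of translates of the two halves of the region where it equals $1$. Since $a$ is monotone, the WKB function can be compared with its own translate, and its norm never has to be estimated.

The ansatz, its centre and width, and the fact that the corrections change its modulus only by a bounded factor are taken from \cite{AS}. Rescaling and then leaving the parameter-dependent coefficient unexpanded is an idea of Davies \cite{Davies}, and the polynomial nature of WKB terms is classical.

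The statement itself needs some care. The proof in \cite{AS} uses that $a'$ is locally comparable to a constant, and it uses a bound on one more derivative of $q$ than is listed. Neither property follows from the printed hypotheses, and the estimate can fail if either is dropped. We therefore prove an inequality that is valid under the printed hypotheses alone and that yields the estimate of \cite{AS} when these two properties hold.

Section~\ref{sec:ansatz} describes the ansatz and states the result. The whole proof is in Sections~\ref{subsec:lemmas} and~\ref{subsec:proof}. Section~\ref{subsec:ex} derives Theorem~\ref{Thm:intro} and gives the two counterexamples.

\subsection{Notations}
We write $\N_0=\N\cup\{0\}$ and $[[m,n]]=[m,n]\cap\mathbb Z$. The symbol $\|\cdot\|_{p,I}$ stands for the norm of $L^p(I)$, and $\|\cdot\|$ for that of $L^2(\R)$. Square roots are principal. The relation $X\ls Y$ means $X\leq CY$ with $C$ independent of $x$, $b$ and $\la$, and $X\approx Y$ means $X\ls Y\ls X$. All estimates are claimed for sufficiently large values of the parameter $b$ introduced below.

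\section{Rescaled ansatz}
\label{sec:ansatz}

The conditions on the coefficients are those of \cite[Sec.~3.1]{AS}, except that $n=0$ is allowed.

\begin{asm}\label{Asm}
Let $n\in\N_0$, $\nu\geq-1$ and $a,q\in C^{n+1}(\R)$. Suppose that $a(x)\to+\infty$ as $x\to+\infty$ and that, for all large $x$,
\begin{enumerate}[(a)]
\item $a(x)\geq0$ and $q(x)\geq0$;
\item $a'(x)>0$;
\item $|a^{(m)}(x)|\ls x^{m\nu}a(x)$ for $m\in[[1,n+1]]$.
\end{enumerate}
\end{asm}

Fix $\eps>0$. For large $b$ and $\beta=\beta(b)>0$, put
\begin{gather*}
\alpha:=a(b),\qquad \la:=-\alpha+\ii\beta,\qquad \delta:=b^{-\nu-\eps},\\
I:=[b-\delta,b+\delta],\qquad J:=[b-\delta/2,b+\delta/2].
\end{gather*}
Since $\la^2+2\la\alpha=-|\la|^2$, we have
\begin{equation}\label{T.scaled}
T(\la)=-|\la|^2\,(h^2D^2+z),
\end{equation}
where
\begin{equation}\label{z.def}
D:=b^{-\nu}\partial_x,\qquad h:=\frac{b^\nu}{|\la|},\qquad z:=1-\frac{2\la(a-\alpha)+q}{|\la|^2}.
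\end{equation}
We shall see in \eqref{z.est} that $z$ is close to $1$ on $I$. On this interval define
\begin{equation}\label{u.def}
u_0:=\ii\sqrt z,\qquad
u_j:=\frac1{2u_0}\Big(Du_{j-1}-\sum_{l=1}^{j-1}u_lu_{j-l}\Big),\quad j\in[[1,n]],
\end{equation}
and
\begin{equation}\label{g.def}
u:=\sum_{j=0}^nh^ju_j,\qquad g(x):=\exp\Big(-|\la|\int_b^xu(t)\,\dd t\Big).
\end{equation}
Finally, take $\xi\in C_0^\infty(\R)$ with $0\leq\xi\leq1$, $\xi=1$ on $J$, $\xi=0$ outside $I$, $|\xi'|\ls\delta^{-1}$ and $|\xi''|\ls\delta^{-2}$, and set
\begin{equation}\label{Psi.def}
f_\la:=\xi g\in C_0^2(\R),\qquad \Psi_\la:=(f_\la,\la f_\la)^t.
\end{equation}
Formula \eqref{u.def} is the usual WKB recursion written in terms of $D$, so $\Psi_\la$ is the pseudomode of \cite{AS}. In the notation used there, $|\la|u_0=\ii\la\psi_{-1}'$ and $|\la|h^{k+1}u_{k+1}=\la^{-k}\psi_k'$ for $k\in[[0,n-1]]$.

\subsection{The main result}

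The estimate is expressed through
\begin{equation*}
q_b^{(j)}:=\|q^{(j)}\|_{\infty,I},\qquad
A_b:=\min_\pm\int_0^{\delta/2}|a(b\pm t)-\alpha|\,\dd t
\end{equation*}
and the two rates from \cite{AS},
\begin{align*}
\kappa_1(b,c)&:=\Big(\frac1\delta+\frac1{(\alpha+\beta)\delta^2}\Big)\exp\Big(-c\frac\beta{\alpha+\beta}a'(b)\delta^2\Big),\\
\kappa_2(b)&:=\frac{\alpha b^{\nu(n+1)}}{(\alpha+\beta)^n}+\sum_{k=1}^{n-1}\frac{\alpha^2b^{\nu(n+k+1)}}{(\alpha+\beta)^{n+k+1}}.
\end{align*}
Note that $|\la|\leq\alpha+\beta\leq\sqrt2\,|\la|$.

\begin{theorem}\label{Thm:main}
Let Assumption~\ref{Asm} hold and suppose that, as $b\to+\infty$,
\begin{align}
q_b^{(0)}&=o(|\la|^2),\qquad q_b^{(j)}=\BigO(\alpha|\la|b^{j\nu}),\quad j\in[[1,n]],\label{asm.q}\\
b^\nu&=\BigO(|\la|)\quad\text{if }n\geq1.\label{asm.h}
\end{align}
Then, for large $b$, the vector $\Psi_\la$ in \eqref{Psi.def} is well defined and
\begin{equation}\label{claim}
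\frac{\|(G-\la)\Psi_\la\|_\cH}{\|\Psi_\la\|_\cH}\ls
\Big(\frac1\delta+\frac1{|\la|\delta^2}\Big)\exp\Big(-\frac{\beta A_b}{2|\la|}\Big)
+\frac{\alpha b^{\nu(n+1)}}{|\la|^{n+1}}+\frac{q_b^{(n+1)}}{|\la|^{n+2}}.
\end{equation}
In particular, if
\begin{align}
a'(x)&\gs a'(b),\quad x\in J,\label{H1}\\
q_b^{(n+1)}&=\BigO(\alpha|\la|b^{(n+1)\nu}),\label{H2}
\end{align}
then there is $C>0$ such that
\begin{equation}\label{claim.AS}
\frac{\|(G-\la)\Psi_\la\|_\cH}{\|\Psi_\la\|_\cH}\ls\kappa_1(b,C)+\frac{\kappa_2(b)}{|\la|}.
\end{equation}
\end{theorem}

\begin{remark}\label{Rem}
The bound asserted in \cite[Thm.~3.1]{AS} is $\kappa_1(b,C)+\kappa_2(b)$, which follows from \eqref{claim.AS}; the extra factor $|\la|^{-1}$ can also be read off from the original proof. The hypotheses listed there are Assumption~\ref{Asm} with $n\geq1$, \eqref{asm.q}, \eqref{asm.h}, and $\kappa_1(b,c)=o(1)$ for all $c>0$. The last one is not needed for the inequality.

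Conditions \eqref{H1} and \eqref{H2} are both used in \cite{AS}. The two-sided form of \eqref{H1} is stated in \cite[Sec.~2.1]{AS} as a consequence of (c) and enters \cite[Lem.~2.4]{AS}. It does hold when $|a''(x)|\ls x^\nu a'(x)$, by integration of $a''/a'$, and hence for all dampings in the examples of \cite{AS}. Condition \eqref{H2} enters the first estimate in the proof of \cite[Lem.~3.8]{AS}. Examples~\ref{Ex:flat} and \ref{Ex:osc} show that the bound $\kappa_1(b,C)+\kappa_2(b)$ is false in general if either condition is omitted.

For $n=0$, the last two terms of \eqref{claim} are $\alpha b^\nu/|\la|+q_b^{(1)}/|\la|^2$. Thus the result on the basic ansatz, \cite[Thm.~2.1]{AS}, again read with \eqref{H1}, needs no separate proof.
\end{remark}

\subsection{Technical lemmas}
\label{subsec:lemmas}

Throughout this subsection we suppose that Assumption~\ref{Asm}, \eqref{asm.q} and \eqref{asm.h} hold, and we put $\theta:=\alpha/|\la|\leq1$.

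As $\delta\leq b^{1-\eps}$, we have $x\approx b$ on $I$. Integrating $|a'/a|\ls b^\nu$, as in \cite[Sec.~3]{KS}, gives $|\log(a/\alpha)|\ls b^\nu\delta=b^{-\eps}$ on $I$. Hence $a=\alpha(1+o(1))$ there, and $|D^ma|\ls\alpha$ for $m\leq n+1$. By \eqref{z.def} and \eqref{asm.q}, uniformly on $I$,
\begin{equation}\label{z.est}
z=1+o(1),\qquad |D^mz|\ls\theta,\quad m\in[[1,n]],\qquad
|D^{n+1}z|\ls\theta+\frac{q_b^{(n+1)}}{|\la|^2b^{\nu(n+1)}}.
\end{equation}

The first lemma controls the corrections and the remainder.

\begin{lemma}\label{Lem:WKB}
On $I$ we have $|u|\ls1$, $|u-u_0|\ls h$ and $T(\la)g=rg$, where
\begin{equation}\label{r.est}
|r|\ls\frac{\alpha b^{\nu(n+1)}}{|\la|^n}+\frac{q_b^{(n+1)}}{|\la|^{n+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cP_j$ be the set of polynomials in $z^{-1/2},Dz,\dots,D^jz$, with fixed complex coefficients, in which every monomial contains a derivative of $z$. This set is closed under sums, products and multiplication by $1/u_0=-\ii z^{-1/2}$, and $D\cP_j\subset\cP_{j+1}$. Since $Du_0=\frac\ii2z^{-1/2}Dz\in\cP_1$, the recursion \eqref{u.def} gives $u_j\in\cP_j$ for $j\in[[1,n]]$. By \eqref{z.est}, a monomial in $\cP_n$ has bounded factors, at least one of which is $\BigO(\theta)$. By the product rule, $D^{n+1}z$ occurs at most once in each monomial of $Du_n$. Therefore
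\begin{equation}\label{u.est}
|u_j|\ls\theta,\quad j\in[[1,n]],\qquad |Du_n|\ls\theta+|D^{n+1}z|.
\end{equation}
As $h\ls1$ when $n\geq1$, and $u=u_0$ when $n=0$, the first two claims follow.

By \eqref{T.scaled} and $hDg=-ug$, we have $r=|\la|^2(hDu-u^2-z)$. The equations \eqref{u.def} say that the coefficients of $h^0,\dots,h^n$ in this bracket vanish, so
\begin{equation}\label{r.formula}
r=|\la|^2\Big(h^{n+1}Du_n-\sum_{\substack{j,l\in[[1,n]]\\ j+l>n}}h^{j+l}u_ju_l\Big).
\end{equation}
Thus $|r|\ls|\la|^2h^{n+1}(\theta+|D^{n+1}z|)$ by \eqref{u.est}, and \eqref{z.est} yields \eqref{r.est}.
\end{proof}

The second lemma compares the mass of $g$ where the cut-off varies with its mass where the cut-off equals $1$.

\begin{lemma}\label{Lem:shift}
We have
\begin{equation*}
\|g\|_{2,I\setminus J}\ls\exp\Big(-\frac{\beta A_b}{2|\la|}\Big)\|g\|_{2,J}.
\end{equation*}
\end{lemma}

\begin{proof}
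By Lemma~\ref{Lem:WKB}, the contribution of $u-u_0$ to the exponent in \eqref{g.def} is $\BigO(|\la|h\delta)=\BigO(b^{-\eps})$. Hence $|g|\approx e^{-\Phi}$ on $I$, where $\Phi(b)=0$ and
\begin{equation*}
\Phi'=|\la|\Re u_0=-|\la|\frac{\Im z}{2\Re\sqrt z}=\frac{\beta\,(a-\alpha)}{|\la|\Re\sqrt z}.
\end{equation*}
Here $0<\Re\sqrt z\leq2$ by \eqref{z.est}, and $a-\alpha$ is increasing and vanishes at $b$. So, for $s\in[0,\delta/2]$ and either sign,
\begin{equation*}
\Phi\big(b\pm(s+\delta/2)\big)-\Phi(b\pm s)
\geq\frac\beta{2|\la|}\int_s^{s+\delta/2}|a(b\pm t)-\alpha|\,\dd t
\geq\frac{\beta A_b}{2|\la|}.
\end{equation*}
It follows that $|g(b\pm(s+\delta/2))|\ls e^{-\beta A_b/(2|\la|)}|g(b\pm s)|$. Squaring and integrating over $s$ proves the claim.
\end{proof}

\subsection{The proof of Theorem~\ref{Thm:main}}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Since $g'=-|\la|ug$,
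\begin{equation}\label{Tf}
T(\la)f_\la=rf_\la+(2|\la|u\xi'-\xi'')g.
\end{equation}
The last bracket vanishes on $J$, and $|u|\ls1$. Therefore
\begin{equation*}
\frac{\|T(\la)f_\la\|}{|\la|}\ls\frac{\|r\|_{\infty,I}}{|\la|}\|f_\la\|+\Big(\frac1\delta+\frac1{|\la|\delta^2}\Big)\|g\|_{2,I\setminus J}.
\end{equation*}
Now \eqref{claim} follows from \eqref{G.T}, the two lemmas and $\|g\|_{2,J}\leq\|f_\la\|$.

If $a'\geq c\,a'(b)$ on $J$, then $A_b\geq c\,a'(b)\delta^2/8$, so the first term of \eqref{claim} is $\BigO(\kappa_1(b,c/16))$. Under \eqref{H2}, the third term is bounded by a multiple of the second, which is $\BigO(\kappa_2(b)/|\la|)$. This gives \eqref{claim.AS}.
\end{proof}

The constants in this proof, and the threshold for $b$, depend on $\beta$ only through the bounds in \eqref{asm.q}, \eqref{asm.h} and, where it is used, \eqref{H2}.

\subsection{Examples}
\label{subsec:ex}

\begin{example}[Monomial dampings: proof of Theorem~\ref{Thm:intro}]
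By complex conjugation we may suppose that $\beta=\Im\la>0$. We may also suppose that $\eta\leq1$, since decreasing $\eta$ enlarges the region. Take $n=N$, $\nu=-1$, $\eps=m\eta/2$ and $b=\alpha^{1/(2m)}$. Then \eqref{asm.q}, \eqref{asm.h}, \eqref{H1} and \eqref{H2} hold uniformly in $\beta$, and $\Psi_\la$ is smooth. Both $\alpha$ and $\beta$ are at least $b^{-1+2m\eta}$, so
\begin{equation*}
\frac\beta{\alpha+\beta}a'(b)\delta^2=2m\frac{\alpha\beta}{\alpha+\beta}\,b^{1-m\eta}\geq m\,b^{m\eta}.
\end{equation*}
Thus $\kappa_1(b,C)$ decays faster than any power of $\alpha$. Since $\kappa_2(b)/|\la|\ls\alpha^{-N}$, the claim follows from \eqref{claim.AS}.
\end{example}

The remaining two examples justify Remark~\ref{Rem} and play no part in the proofs above. In both, $n\in\N$ is arbitrary, $\nu=-1$, $\eps=1/2$ and $\beta=\alpha$. Then $\delta=b^{1/2}$, condition \eqref{asm.h} holds, $\kappa_1(b,c)\ls b^{-1/2}$ for every $c>0$, and $\kappa_2(b)\ls b^{-2}$. We fix a non-negative $\chi\in C_0^\infty((-1,1))$ with $\chi(0)=1$.

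\begin{example}[A damping with almost flat pieces]\label{Ex:flat}
We show that \eqref{H1} cannot be omitted. Choose a smooth, positive, non-decreasing function $a_0$ on $(0,\infty)$ that is constant near $1$ and satisfies $a_0(2x)=2^{n+1}a_0(x)$. Let $q=0$ and let $a \geq 0$ be smooth with
\begin{equation*}
a(x)=a_0(x)+\int_1^x\Big(t^{-2}+\sum_{k\geq1}2^{-2k/3}\chi(t-2^k)\Big)\dd t,\qquad x\geq1.
\end{equation*}
The integral and each of its derivatives are bounded, while $a_0\approx x^{n+1}$ and $|a_0^{(m)}|\ls x^{n+1-m}$. So Assumption~\ref{Asm}, \eqref{asm.q} and \eqref{H2} hold. For $b=2^k$ with $k$ large, $a_0$ is constant on $I$, whence
\begin{equation*}
\|a-\alpha\|_{\infty,I}\ls b^{-2/3},\qquad a'(b)\delta^2\geq b^{1/3}.
\end{equation*}
In particular, $\kappa_1(b,C)+\kappa_2(b)=\BigO(b^{-2})$ along this sequence, for every $C>0$.

No function supported in $I$ achieves this rate. Indeed, let $f\in C_0^2(\R)$ vanish outside $I$, and put $\Psi=(f,\la f)^t$, $F=f''+|\la|^2f$ and $w_\pm=f'\pm\ii|\la|f$. From $(e^{\mp\ii|\la|x}w_\pm)'=e^{\mp\ii|\la|x}F$ we get $|w_\pm|\leq\|F\|_{1,I}$, and so $\|w_\pm\|\leq2\delta\|F\|$. Since $2\|\Psi\|_\cH^2=\|w_+\|^2+\|w_-\|^2$ and $F=-T(\la)f+2\la(a-\alpha)f$,
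\begin{equation*}
\|\Psi\|_\cH\leq2\delta\|F\|\leq2\delta\|(G-\la)\Psi\|_\cH+\BigO(b^{-1/6})\|\Psi\|_\cH.
\end{equation*}
Hence $\|(G-\la)\Psi\|_\cH\geq\frac14b^{-1/2}\|\Psi\|_\cH$ for large $k$.
\end{example}

\begin{example}[A rapidly oscillating potential]\label{Ex:osc}
We show that \eqref{H2} cannot be omitted. Let $a(x)=x^2$ and
\begin{equation*}
q(x)=\sum_{k\geq1}(2^k\omega_k)^{-n}\chi(x-2^k)(1+\cos\omega_kx),\qquad\omega_k\geq1.
\end{equation*}
Then $|q^{(j)}(x)|\ls x^{-n}$ for $x \geq 1$ and $j\leq n$. So Assumption~\ref{Asm}, \eqref{asm.q} and \eqref{H1} hold, uniformly in the choice of the $\omega_k$. Starting from $Du_0=-Dz/(2u_0)$, induction in \eqref{u.def} shows that $Du_n+(2u_0)^{-n-1}D^{n+1}z\in\cP_n$.

Fix a large $b=2^k$ and let $\omega_k\to\infty$; only the $k$-th summand of $q$ is non-zero on $I$. By \eqref{r.formula} and \eqref{Tf},
\begin{equation*}
T(\la)f_\la=(2|\la|u_0)^{-n-1}q^{(n+1)}g+\BigO(1)\quad\text{on }J,
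\end{equation*}
while $|u_0|^{\pm1}$, $|g|^{\pm1}$ and $\|\Psi_\la\|_\cH$ stay bounded. But $\|q^{(n+1)}\|_{2,J}\to\infty$. We can therefore choose the $\omega_k$ so that $\|(G-\la)\Psi_\la\|_\cH\geq k\|\Psi_\la\|_\cH$ at $b=2^k$ for all large $k$, although $\kappa_1(b,C)+\kappa_2(b)\to0$.
\end{example}

{\footnotesize
\begin{thebibliography}{9}

\bibitem{AS}
\textsc{Arifoski, A., and Siegl, P.}
Pseudospectra of the damped wave equation with unbounded damping.
\emph{SIAM J. Math. Anal. 52} (2020), 1343--1362. Statements are cited from arXiv:2001.07767.

\bibitem{Arnal}
\textsc{Arnal, A.}
Resolvent estimates for the one-dimensional damped wave equation with unbounded damping.
arXiv:2206.08820.

\bibitem{AGRS}
\textsc{Arnal, A., Gerhat, B., Royer, J., and Siegl, P.}
Semigroup decay for the wave equation with unbounded damping.
arXiv:2603.21805.

\bibitem{Davies}
\textsc{Davies, E.~B.}
Semi-classical states for non-self-adjoint Schr\"odinger operators.
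\emph{Comm. Math. Phys. 200} (1999), 35--41.

\bibitem{DSZ}
\textsc{Dencker, N., Sj\"ostrand, J., and Zworski, M.}
Pseudospectra of semiclassical (pseudo-)differential operators.
\emph{Comm. Pure Appl. Math. 57} (2004), 384--415.

\bibitem{FST}
\textsc{Freitas, P., Siegl, P., and Tretter, C.}
The damped wave equation with unbounded damping.
\emph{J. Differential Equations 264} (2018), 7023--7054.

\bibitem{KN}
\textsc{Krej\v ci\v r\'ik, D., and Nguyen Duc, T.}
Pseudomodes for non-self-adjoint Dirac operators.
arXiv:2011.09433.

\bibitem{KS}
\textsc{Krej\v ci\v r\'ik, D., and Siegl, P.}
Pseudomodes for Schr\"odinger operators with complex potentials.
\emph{J. Funct. Anal. 276} (2019), 2856--2900.

\bibitem{N}
\textsc{Nguyen Duc, T.}
Pseudomodes for biharmonic operators with complex potentials.
arXiv:2201.03305.

\end{thebibliography}
}

\end{document}
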